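\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\Sch}[1]{\mathfrak{Sch}^{\circledS}_{/#1}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\isom}{\stackrel{\sim}{\rightarrow}}
\newcommand{\tw}{{}^{\mathcal{L}}}
\newcommand{\fsim}{\stackrel{f}{\sim}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{Categorical reconstruction of superschemes via the odd line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Y.~Wakabayashi states that the category of noetherian
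superschemes of finite type over a locally noetherian superscheme $X$
determines $X$ exactly up to fermionic twist. We give a short proof, in
which the whole structure sheaf is read off from the odd line
$\mathbb{A}^{0|1}$. The proof does not use any reconstruction theorem
for ordinary schemes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

S.~Mochizuki showed that a locally noetherian scheme is determined by the
abstract category of noetherian schemes of finite type over it
(cf.\ \cite{Mzk}, Theorem 1.7). The corresponding question in
supergeometry was answered by Y.~Wakabayashi. To a locally noetherian
superscheme $X$ over $\mathbb{Z}[\frac12]$ he attached the category
\[
\Sch{X}
\]
of noetherian superschemes of finite type over $X$ (cf.\ \S\,\ref{Sdef}).
This category does not change when the odd part of $\mcO_X$ is twisted by a
$\mu_2$-torsor, and he showed that this is the only ambiguity. Our purpose
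is to give a simpler proof of his theorem.

\begin{intthm}[\cite{Wak}, Theorem A]\label{thmA}
For locally noetherian superschemes $X$ and $X'$, the categories $\Sch{X}$
and $\Sch{X'}$ are equivalent if and only if $X\fsim X'$, that is, if and
only if $X$ is isomorphic to a fermionic twist of $X'$
(cf.\ \S\,\ref{Stwist}).
\end{intthm}

The proof in \cite{Wak}, which is the only earlier one known to us, first
recovers the topology from Mochizuki's theorem. It then characterizes in
turn the even line $\mathbb{A}^{1|0}$, the group $\mathbb{G}_m$, the ring
operations on $\mathbb{A}^{1|0}$, the twisted forms of $\mathbb{A}^{0|1}$,
the action of $\mathbb{G}_m$ on them, and the twisted ring operations on
$\mathbb{A}^{1|1}$. A rigidity statement is then used to glue.

We need to recognize only the odd line $\Theta=\mathbb{A}^{0|1}$. The
argument has three steps.
\begin{itemize}
\item Open subsets are the loci over which a split nilpotent thickening
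becomes trivial. This recovers the topology (\S\,\ref{Stop}).
\item Over a field, $\Theta$ is the only minimal nontrivial split
thickening that has a binary operation with unit. By Nakayama's lemma, it
follows that an equivalence preserves $\Theta$ locally (\S\,\ref{Sline}).
\item Odd functions are sections of $\Theta$, and even functions are
pointed endomorphisms of $\Theta$. The product of two odd functions is
governed by a generator of the module of even functions on
$\Theta\times\Theta$ that vanish on both axes. It is therefore preserved up
to a unit, and these units define the twist (\S\,\ref{Sring}).
\end{itemize}
Apart from standard facts on schemes and superschemes, everything is proved
below. In \S\,\ref{Slast} we note that the same argument describes every
equivalence $\Sch{X}\isom\Sch{X'}$.

Several ingredients come from earlier work. The characterization of spectra
of fields as minimal objects is that of \cite{Mzk} and \cite{Wak}. The easy
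direction of Theorem~\ref{thmA} and the description of twists by cocycles
are taken from \cite{Wak}. That paper also uses $\Theta\times\Theta$, and
its \S\,2.6 detects twisted odd lines by a maximality property related to
our Proposition~\ref{Pline}. R.~van Dobben de Bruyn \cite{vDdB} extended
Mochizuki's theorem to arbitrary schemes. Building on arguments of Beck and
Pohl, he recovers quasi-coherent sheaves from split thickenings, and
functions as the centre of the resulting category; his reconstruction of
the topology uses valuation rings. Recovering a topology from supports of
modules goes back to Gabriel \cite{Gab}. Regarding scalars as pointed
endomorphisms of an infinitesimal object is an idea of Lawvere \cite{Law},
and the endomorphisms of the odd line are well known (cf., e.g.,
\cite{CR}, \S\,4).

\section{Superschemes}

In this section we fix the notation, prove the easy direction of
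Theorem~\ref{thmA}, and record two elementary lemmas.

\subsection{Superschemes}\label{Sdef}

We follow the definitions of \cite{Wak}. A {\bf superscheme} $X$ is a
scheme $X_b$ over $\mathbb{Z}[\frac12]$ together with a quasi-coherent
supercommutative $\mcO_{X_b}$-algebra $\mcO_X=\mcO_{X_b}\oplus\mcO_{X_f}$
with even part $\mcO_{X_b}$ and odd part $\mcO_{X_f}$. It is
{\bf (locally) noetherian} if $X_b$ is so and $\mcO_{X_f}$ is coherent. We
write $|X|$ for the underlying space, and put
\[
\Gamma_b(X):=\Gamma(X_b,\mcO_{X_b}),\qquad
\Gamma_f(X):=\Gamma(X_b,\mcO_{X_f}).
\]
Schemes are regarded as superschemes with zero odd part.

Let $X$ be locally noetherian. The objects of $\Sch{X}$ are the morphisms
$Y\to X$ with $Y$ noetherian and $Y_b\to X_b$ of finite type. Its morphisms
are the morphisms over $X$. This category has binary products and fiber
products, given locally by tensor products (cf.\ \cite{CCF}, Chapter 10).
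Its slice over an object $Y$ is $\Sch{Y}$, and its initial object is the
empty superscheme. Any locally closed subset of an object $Y$, with its
reduced scheme structure, is an object over $Y$.

Nakayama's lemma holds in the usual form, because $\mcO_{Y_f}$ generates a
nilpotent ideal: a coherent $\mcO_Y$-supermodule $\mathcal{M}$ vanishes near
a point $y$ if and only if $\mathcal{M}\otimes_{\mcO_Y}k(y)=0$.

\subsection{Fermionic twists}\label{Stwist}

Let $\mu_2$ act on $X$ by the sign on $\mcO_{X_f}$. A {\bf fermionic twist}
of $X$ is the form of $X$ obtained by twisting with an \'etale
$\mu_2$-torsor over $X_b$. By Kummer theory, these torsors are the covers
$\Spec(\mcO_{X_b}\oplus\mcL)$, where $\mcL$ is a line bundle on $X_b$ and
the multiplication is given by an isomorphism
$q:\mcL^{\otimes2}\isom\mcO_{X_b}$. Taking the $\mu_2$-invariants of
$\mcO_X\otimes(\mcO_{X_b}\oplus\mcL)$, we see that the corresponding twist
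$\tw X$ has structure sheaf
\begin{equation}\label{Etwist}
\mcO_{X_b}\oplus(\mcO_{X_f}\otimes\mcL),\qquad
(\alpha\otimes l)\cdot(\beta\otimes m)=q(l\otimes m)\,\alpha\beta .
\end{equation}
We suppress $q$ from the notation.

\begin{prop}\label{Peasy}
If $X\fsim X'$, then $\Sch{X}$ and $\Sch{X'}$ are equivalent.
\end{prop}

\begin{proof}
Let $(\mcL,q)$ be a pair as above on $X'_b$. Twist each object $Y$ of
$\Sch{X'}$ by the pull-back of $(\mcL,q)$. This leaves $Y_b$ unchanged and
preserves coherence of the odd part, so it defines a functor
$\Sch{X'}\to\Sch{\tw X'}$. The map $\mathrm{id}\otimes q$ on odd parts gives
a natural isomorphism $\tw(\tw Y)\cong Y$. Hence twisting a second time is a
quasi-inverse.
\end{proof}

\subsection{Split thickenings}

Let $Y$ be a noetherian superscheme.

\begin{defi}
A {\bf pointed object} over $Y$ is an object $Z$ of $\Sch{Y}$ with a section
$s:Y\to Z$. A morphism over $Y$ is {\bf pointed} if it respects the
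sections. We call $Z$ a {\bf split thickening} of $Y$ if $s$ is surjective,
and call it {\bf trivial} if $s$ is an isomorphism.
\end{defi}

The morphism $s_b$ is always an immersion, being a section. For a split
thickening it is therefore a closed immersion defined by a nilpotent ideal,
and so $Z_b$ is finite over $Y_b$. Thus
\[
Z=\Spec_Y(\mcO_Y\oplus\mcI_Z),
\]
where the ideal $\mcI_Z$ of the section is a coherent $\mcO_Y$-supermodule.
This ideal is nilpotent, since it is locally generated by finitely many
homogeneous nilpotent sections. The base change $Z_T:=Z\times_YT$ is the
split thickening of $T$ with ideal $\mcI_Z\otimes_{\mcO_Y}\mcO_T$.

\begin{lemma}\label{Lmono}
If $g:W\to Z$ is a pointed monomorphism of split thickenings of $Y$, then
$g^*:\mcI_Z\to\mcI_W$ is surjective.
\end{lemma}

\begin{proof}
Let $\mcJ$ be the image of $g^*$. The projection $W\times_ZY\to Y$ is a
monomorphism with a section, hence an isomorphism. This means that $\mcJ$
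generates the ideal $\mcI_W$, that is, $\mcI_W=\mcJ+\mcJ\mcI_W$. Since
$\mcJ^2\subseteq\mcJ$, iteration gives $\mcI_W=\mcJ+\mcJ^n\mcI_W$ for all
$n\geq1$. The last term vanishes for large $n$.
\end{proof}

\subsection{The odd line}

The {\bf odd line} over $Y$ is the split thickening
\[
\Theta_Y:=\mathbb{A}^{0|1}_Y=\Spec_Y(\mcO_Y\oplus\mcO_Y\theta),
\qquad\theta\text{ odd},
\]
pointed by $\theta=0$. A morphism $T\to\Theta_Y$ over $Y$ is the same thing
as an element of $\Gamma_f(T)$. In particular, $\Theta_Y$ is a commutative
group object under addition.

\begin{lemma}\label{Lodd}\leavevmode
\begin{itemize}
\item[(i)] Addition is the only commutative operation
$\Theta_Y\times_Y\Theta_Y\to\Theta_Y$ over $Y$ that has the zero section as
a unit.
\item[(ii)] The pointed endomorphisms of $\Theta_Y$ are the maps
$[a]:\theta\mapsto a\theta$, for $a\in\Gamma_b(Y)$. For
$a,c\in\Gamma_b(Y)$ and $\alpha\in\Gamma_f(Y)$, we have
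\[
[a]+[c]=[a+c],\qquad [a]\circ[c]=[ac],\qquad [a]\circ\alpha=a\alpha .
\]
\end{itemize}
\end{lemma}

\begin{proof}
An operation with unit $0$ is an odd function
$\theta_1+\theta_2+\gamma\theta_1\theta_2$ with $\gamma\in\Gamma_f(Y)$.
Exchanging $\theta_1$ and $\theta_2$ changes the sign of the last term, so
commutativity forces $\gamma=0$. This proves (i). An endomorphism is an odd
function $\gamma+a\theta$, and it is pointed exactly when $\gamma=0$. This
gives (ii).
\end{proof}

\section{Proof of Theorem A}

Throughout this section, we fix locally noetherian superschemes $X$, $X'$
and an equivalence
\[
\Phi:\Sch{X}\isom\Sch{X'}
\]
with quasi-inverse $\Psi$. Both functors preserve monomorphisms, products,
fiber products and the empty object. Whatever we prove for $\Phi$ applies
equally to $\Psi$.

\subsection{}\label{Stop}

We begin with the topology.

\begin{prop}[{\bf Characterization of fields, split thickenings and open
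immersions}]\label{Pchar}
The following hold in $\Sch{X}$.
\begin{itemize}
\item[(i)] An object $Y$ is the spectrum of a field if and only if it is
nonempty and every monomorphism from a nonempty object to $Y$ is an
isomorphism.
\item[(ii)] A pointed object $(Z,s)$ over $Y$ is a split thickening if and
only if $T\times_{Z,s}Y$ is nonempty for every nonempty object $T$ over $Z$.
\item[(iii)] A monomorphism $V\to Y$ is an open immersion if and only if $Y$
has a split thickening $Z$ with the following property: a morphism $T\to Y$
factors through $V$ exactly when $Z_T$ is trivial.
\end{itemize}
In particular, $\Phi$ preserves these three notions.
\end{prop}

\begin{proof}
(i) If $Y$ satisfies the condition, apply it to the inclusion of a closed
point. Conversely, let $W\to\Spec k$ be a monomorphism, and let $\Spec B$ be
a nonempty affine open in $W$. Then $c\otimes1=1\otimes c$ in $B\otimes_kB$
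for all $c\in B$, so $B=k$. Thus the monomorphism has a section, and is an
isomorphism.

(ii) Surjectivity is stable under base change. If $s$ is not surjective,
then the complement of its locally closed image contains a nonempty locally
closed subset, which we may take as $T$.

(iii) By Nakayama's lemma, $\mcI_Z\otimes_{\mcO_Y}\mcO_T=0$ if and only if
$T$ maps into the complement of the closed set $\Supp\mcI_Z$. So the
property says that $V$ is the open subsuperscheme on this complement. Every
closed subset $C$ occurs as such a support: give $C$ its reduced structure,
and take $\mcI_Z=\mcO_C$ with $\mcI_Z^2=0$.
\end{proof}

\begin{cor}[{\bf Reconstruction of $|X|$}]\label{Ctop}
There is a homeomorphism $h:|X|\isom|X'|$ such that
$\Phi(X|_U)\cong X'|_{h(U)}$ for every quasi-compact open $U\subseteq|X|$.
\end{cor}

\begin{proof}
An object $U$ of $\Sch{X}$ is an open subsuperscheme of $X$, necessarily
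quasi-compact, if and only if $U\times_XT\to T$ is an open immersion for
every object $T$. (For sufficiency, let $T$ run over the affine opens of
$X$.) The morphisms between such objects are the inclusions. Hence $\Phi$
induces an isomorphism between the lattices of quasi-compact opens of $X$
and of $X'$. Arbitrary opens correspond to the ideals of these lattices, so
this extends to an isomorphism between the lattices of all opens. Since
$|X|$ and $|X'|$ are sober, it is induced by a homeomorphism.
\end{proof}

From now on we identify $|X|$ with $|X'|$ via $h$. For a quasi-compact open
subsuperscheme $U$ of $X$, we write $U'$ for the open subsuperscheme of $X'$
on the same set. We identify $\Phi(U)$ with $U'$ by the unique isomorphism
over $X'$.

\subsection{}\label{Sline}

Next we show that $\Phi$ preserves the odd line, first over a field and then
locally on $X$.

\begin{lemma}\label{Lfield}
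Let $\Spec k$ be an object of $\Sch{X}$, where $k$ is a field, and write
$\Phi(\Spec k)=\Spec k'$. Then $\Phi(\Theta_k)\cong\Theta_{k'}$ as pointed
objects over $\Spec k'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lmono}, any pointed monomorphism from a nontrivial split
thickening to $\Theta_k$ is an isomorphism. By Proposition~\ref{Pchar},
$G:=\Phi(\Theta_k)$ is a nontrivial split thickening $\Spec(k'\oplus I)$
with the same property. As $I$ is nonzero and nilpotent, it has a graded
subspace $J$ of codimension one containing $I^2$. This subspace is an ideal,
and the closed immersion $\Spec(k'\oplus I/J)\to G$ must be an isomorphism.
Hence $I=k'\epsilon$ with $\epsilon$ homogeneous and $\epsilon^2=0$.

The addition of $\Theta_k$ gives an operation $G\times_{k'}G\to G$ having
the section as a unit. If $\epsilon$ were even, its pull-back under this
operation would be $\epsilon_1+\epsilon_2+c\,\epsilon_1\epsilon_2$ for some
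$c\in k'$. The square of this element is $2\epsilon_1\epsilon_2\neq0$, which
contradicts $\epsilon^2=0$. So $\epsilon$ is odd.
\end{proof}

\begin{prop}[{\bf Local reconstruction of the odd line}]\label{Pline}
Every point $x\in|X|$ has a quasi-compact open neighborhood $U$ for which
there is a pointed isomorphism $\Phi(\Theta_U)\isom\Theta_{U'}$ over $U'$.
\end{prop}

\begin{proof}
Let $V$ be a quasi-compact open neighborhood of $x$, and let $y$ be a closed
point of $V'$ to which $x$ specializes. Let $\mcI$ be the ideal of the split
thickening $\Phi(\Theta_V)$ of $V'$. By Proposition~\ref{Pchar} (i), the
morphism $\Spec k(y)\to V'$ is, up to isomorphism, the image under $\Phi$ of
a morphism $\Spec k\to V$ with $k$ a field. So the fiber of $\Phi(\Theta_V)$
at $y$ is $\Phi(\Theta_k)$, and Lemma~\ref{Lfield} shows that
$\mcI\otimes k(y)$ is spanned by one odd element.

By Nakayama's lemma, $\mcI$ is generated as a module by one odd section on
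some open $U'\subseteq V'$ containing $y$, and hence $x$. Sending $\theta$
to this section defines a pointed closed immersion
\[
i:\Phi(\Theta_U)\hookrightarrow\Theta_{U'}.
\]
The same argument applies to $\Psi$. After shrinking $U$ around $x$, we
therefore also have a pointed closed immersion
$j:\Psi(\Theta_{U'})\hookrightarrow\Theta_U$. The composite
\[
\Theta_U\cong\Psi\Phi(\Theta_U)\xrightarrow{\ \Psi(i)\ }\Psi(\Theta_{U'})
\xrightarrow{\ j\ }\Theta_U
\]
is a pointed monomorphism. It equals $[a]$ for some $a\in\Gamma_b(U)$, and
$a$ is a unit by Lemma~\ref{Lmono}. Thus the monomorphism $j$ has a section,
so it is an isomorphism. It follows that $\Psi(i)$, and hence $i$, is an
isomorphism.
\end{proof}

\subsection{}\label{Sring}

Fix $U$ as in Proposition~\ref{Pline} and a pointed isomorphism
$\tau:\Phi(\Theta_U)\isom\Theta_{U'}$. For an object $T$ over $U$, put
$T':=\Phi(T)$, and let $\tau_T:\Phi(\Theta_T)\isom\Theta_{T'}$ be the base
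change of $\tau$. Since $\Phi$ is fully faithful, transporting pointed
endomorphisms and sections of $\Theta_T$ gives bijections
\[
\rho_b:\Gamma_b(T)\isom\Gamma_b(T'),\qquad
\rho_f:\Gamma_f(T)\isom\Gamma_f(T').
\]
Explicitly,
\[
[\rho_b(a)]=\tau_T\circ\Phi([a])\circ\tau_T^{-1},\qquad
\rho_f(\alpha)=\tau_T\circ\Phi(\alpha).
\]
Pull-back of functions corresponds to base change of endomorphisms and of
sections. Hence $\rho_b$ and $\rho_f$ are natural in $T$.

\begin{prop}[{\bf Reconstruction of the ring operations}]\label{Pring}
\leavevmode
\begin{itemize}
\item[(i)] The map $\rho_b$ is a ring isomorphism, $\rho_f$ is additive, and
$\rho_f(a\alpha)=\rho_b(a)\rho_f(\alpha)$ for $a\in\Gamma_b(T)$ and
$\alpha\in\Gamma_f(T)$.
\item[(ii)] There is a unique $u\in\Gamma_b(U')$ such that
\begin{equation}\label{Eodd}
\rho_b(\alpha\beta)=u\,\rho_f(\alpha)\rho_f(\beta)
\end{equation}
for all $T$ over $U$ and all $\alpha,\beta\in\Gamma_f(T)$. This $u$ is a
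unit.
\item[(iii)] Replacing $\tau$ by $[t]\circ\tau$, where
$t\in\Gamma_b(U')^\times$, replaces $(\rho_b,\rho_f,u)$ by
$(\rho_b,t\rho_f,t^{-2}u)$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{Lodd} (i), $\tau_T$ carries the image under $\Phi$ of the
addition of $\Theta_T$ to the addition of $\Theta_{T'}$. Assertion (i) now
follows from Lemma~\ref{Lodd} (ii).

For (ii), consider $P:=\Theta_U\times_U\Theta_U$, with coordinates
$\theta_1,\theta_2$. The isomorphism $\tau\times\tau$ identifies $P'$ with
$\Theta_{U'}\times_{U'}\Theta_{U'}$, with coordinates
$\theta'_i=\rho_f(\theta_i)$. Under this identification, $\Phi$ takes the
two axes $(\mathrm{id},0),(0,\mathrm{id}):\Theta_U\to P$ to the two axes of
$P'$. The even functions on $P$ that vanish on both axes form the free
module $\Gamma_b(U)\,\theta_1\theta_2$ of rank one, and likewise for $P'$.
By naturality, $\rho_b$ restricts to a bijection
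\[
\Gamma_b(U)\,\theta_1\theta_2\isom\Gamma_b(U')\,\theta'_1\theta'_2 .
\]
This bijection is semilinear by (i), so it takes a generator to a generator.
Hence $\rho_b(\theta_1\theta_2)=u\,\theta'_1\theta'_2$ for a unique $u$, and
$u$ is a unit. Pulling this equality back along $(\alpha,\beta):T\to P$
gives (\ref{Eodd}).

Finally, $[t]$ commutes with all pointed endomorphisms and multiplies
sections by $t$. Together with the uniqueness of $u$, this proves (iii).
\end{proof}

\subsection{}\label{Sproof}

It remains to glue. Note that the formation of $(\rho_b,\rho_f,u)$ commutes
with shrinking $U$.

\begin{proof}[Proof of Theorem~\ref{thmA}]
One direction is Proposition~\ref{Peasy}. For the other, let $\Phi$ be as
above. By Proposition~\ref{Pline}, we may cover $X$ by quasi-compact opens
$U_i$ with pointed isomorphisms
$\tau_i:\Phi(\Theta_{U_i})\isom\Theta_{U'_i}$. Let $(\rho_b^i,\rho_f^i,u_i)$
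be the associated data. Over $U'_i\cap U'_j$ we have
$\tau_j=[t_{ij}]\circ\tau_i$ for a unique unit $t_{ij}$, and these units
form a cocycle. By Proposition~\ref{Pring} (iii),
\begin{equation}\label{Eglue}
\rho_b^j=\rho_b^i,\qquad \rho_f^j=t_{ij}\,\rho_f^i,\qquad
u_i=t_{ij}^2\,u_j .
\end{equation}

Let $\mcL$ be the line bundle on $X'_b$ with generators $e_i$ over $U'_i$
and relations $e_i=t_{ij}e_j$. By the last equality in (\ref{Eglue}), the
rule $q(e_i\otimes e_i):=u_i$ defines an isomorphism
$q:\mcL^{\otimes2}\isom\mcO_{X'_b}$. For $T$ over $U_i$, consider the
bijection
\begin{equation}\label{Eiso}
\Gamma(T,\mcO_T)\isom\Gamma(T',\mcO_{\tw T'}),\qquad
a+\alpha\longmapsto\rho_b^i(a)+\rho_f^i(\alpha)\otimes e_i .
\end{equation}
It is an isomorphism of superrings, by Proposition~\ref{Pring} (i), (ii) and
(\ref{Etwist}). It is natural in $T$, and it is independent of $i$ by the
first two equalities in (\ref{Eglue}). Letting $T$ run over the open
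subsuperschemes of the $U_i$, we obtain an isomorphism of sheaves of
superrings $\mcO_X\isom\mcO_{\tw X'}$ on $|X|=|X'|$. This is an isomorphism
of superschemes $\iota:X\isom\tw X'$, so $X\fsim X'$.
\end{proof}

\section{A further rigidity property}\label{Slast}

\subsection{}

The proof above also shows that every equivalence is composed of a twisting
functor, as in Proposition~\ref{Peasy}, and an isomorphism of the bases.

\begin{prop}
Let $\Phi$, $\mcL$ and $\iota$ be as in \S\,\ref{Sproof}. Then there are
isomorphisms $Y\isom\tw\Phi(Y)$ lying over $\iota$, natural in the object
$Y$ of $\Sch{X}$.
\end{prop}

\begin{proof}
Corollary~\ref{Ctop}, applied to the equivalence $\Sch{Y}\isom\Sch{\Phi(Y)}$
induced by $\Phi$, gives a homeomorphism $h_Y:|Y|\isom|\Phi(Y)|$. Inverse
images of quasi-compact opens are fiber products, so $\Phi$ preserves them.
A continuous map to a sober space is determined by the inverse images of a
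basis of opens. Hence $h_Y$ is natural in $Y$ and lies over $h$. Now apply
(\ref{Eiso}) to the open subsuperschemes $T$ of $Y$ that lie over some
$U_i$. This upgrades $h_Y$ to an isomorphism $Y\isom\tw\Phi(Y)$. By the
naturality of (\ref{Eiso}), this isomorphism is natural in $Y$ and lies over
$\iota$.
\end{proof}

\end{document}
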